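\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{note}[definition]{Note}
\newtheorem{assumption}[definition]{Assumption}
\newenvironment{proof}{\noindent{\it Proof:}}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf A characterization of the dual polar graphs\\
${}^2A_{2D}(r)$ and ${}^2D_{D+1}(q)$\\ by their intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ denote a distance-regular graph with classical parameters
$(D,b,0,\beta)$, where $\beta>b\geq 2$. Write $\beta=b^e$.
We show that if $D\geq 23+8e$, then $\Gamma$ is one of the dual polar
graphs ${}^2A_{2D}(r)$, ${}^2D_{D+1}(q)$.
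In particular, for $D\geq 39$ the graphs in these two families are
determined by their intersection numbers.
We make no assumption about the automorphisms or the cliques of $\Gamma$.
As a consequence, every tridiagonal pair that arises from the
subconstituent algebra of $\Gamma$ is a Leonard pair.
The case $\beta=b$ is not settled here.

\bigskip
\noindent
{\bf Keywords}. Distance-regular graph, dual polar graph,
classical parameters, tridiagonal pair.
\hfil\break
\noindent {\bf 2020 Mathematics Subject Classification}.
Primary: 05E30. Secondary: 05C75, 51A50.
\end{abstract}

\section{Dual polar graphs}

Throughout, $\Gamma$ denotes a finite connected simple graph with distance
function $\partial$ and diameter $D$. For a vertex $x$ let $\Gamma_i(x)$
denote the set of vertices at distance $i$ from $x$, and abbreviate
$\Gamma(x)=\Gamma_1(x)$. We identify a set of vertices with the subgraph
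that it induces.

\begin{definition}
\label{def:cp}
\rm \cite[Sections 4.1, 6.1]{BCN}
The graph $\Gamma$ is {\it distance-regular} whenever for $0\leq i\leq D$
the numbers
\[
c_i=|\Gamma(x)\cap\Gamma_{i-1}(y)|,\qquad
a_i=|\Gamma(x)\cap\Gamma_{i}(y)|,\qquad
b_i=|\Gamma(x)\cap\Gamma_{i+1}(y)|
\]
are the same for all vertices $x,y$ at distance $i$. These are the
{\it intersection numbers} of $\Gamma$. Such a graph has
{\it classical parameters} $(D,b,0,\beta)$ whenever
\[
c_i=[i],\qquad a_i=(\beta-1)[i],\qquad b_i=\beta([D]-[i])
\qquad\qquad (0\leq i\leq D),
\]
where $[i]=1+b+\cdots+b^{i-1}$.
\end{definition}

The basic examples are the {\it dual polar graphs} \cite[Section 9.4]{BCN}.
The vertices of such a graph are the maximal singular subspaces of a finite
classical polar space of rank $D$. Two vertices are adjacent whenever their
intersection has codimension one in each. The parameters are as follows,
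where $q,r$ are prime powers.
\begin{center}
\begin{tabular}{c|ccccc}
graph & $D_D(q)$ & ${}^2A_{2D-1}(r)$ & $B_D(q)$, $C_D(q)$ &
${}^2A_{2D}(r)$ & ${}^2D_{D+1}(q)$\\
\hline
$b$ & $q$ & $r^2$ & $q$ & $r^2$ & $q$\\
$\beta$ & $1$ & $r$ & $q$ & $r^3$ & $q^2$
\end{tabular}
\end{center}

Here is some background. Bannai and Ito \cite{BI} posed the problem of
classifying the $P$- and $Q$-polynomial association schemes.
Tridiagonal pairs were introduced in \cite{ITT} as a tool for this problem.
Ito and Terwilliger \cite{drin} attached a Drinfel'd polynomial to each sharp
tridiagonal pair, and the sharp tridiagonal pairs were classified in
\cite{INT}. That classification lists the possible irreducible modules for
the subconstituent algebra of a scheme. It does not say which modules occur,
and it does not recover the scheme. One still has to decide whether the known
schemes are determined by their intersection numbers; see
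\cite[Sections 5, 18]{DKT}. For many Grassmann graphs the answer is yes
\cite{Met,GK}, and for some it is no \cite{DK}.

For the parameters in Definition \ref{def:cp} the following is known.
Egawa \cite{Ega} showed that for $b=1$ the graph $\Gamma$ is a Hamming graph
or a Doob graph. The Hemmeter graphs have the intersection numbers of $D_D(q)$
\cite[Section 9.4]{BCN}, so $D_D(q)$ is in general not determined by these
numbers. Ivanov and Shpectorov \cite{IS} showed that ${}^2A_{2D-1}(r)$ is
determined by its intersection numbers for $D\geq 3$. That graph also has
classical parameters with a negative base, and Terwilliger \cite{kite} showed
that such parameters forbid an induced $K_{2,1,1}$. Here $K_{2,1,1}$ is the
complete graph on four vertices with one edge removed. The absence of this
subgraph is decisive, by the following result of Cameron \cite{Cam} and of
Brouwer and Wilbrink \cite{BW}.

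\begin{theorem}
\label{thm:cam}
{\rm \cite[Theorems 6.4.1, 9.4.4]{BCN}}
Assume that $\Gamma$ has classical parameters $(D,b,0,\beta)$ with
$D\geq 3$, $b\geq 2$, $\beta\geq 2$, and that $\Gamma$ has no induced
$K_{2,1,1}$. Then $\Gamma$ is a dual polar graph.
\end{theorem}

As far as we know, for the parameters of ${}^2A_{2D}(r)$ and
${}^2D_{D+1}(q)$ an induced $K_{2,1,1}$ has not previously been ruled out for
any $D\geq 3$. Our main result does this when $D$ is large.

\begin{theorem}
\label{thm:main}
Assume that $\Gamma$ is distance-regular with classical parameters
$(D,b,0,\beta)$, where $\beta>b\geq 2$. Define the real number $e$ by
$\beta=b^e$, and assume $D\geq 23+8e$. Then one of the following holds.
\begin{itemize}
\item[\rm (i)] $e=3/2$, $b=r^2$ for a prime power $r$, and $\Gamma$ is
isomorphic to ${}^2A_{2D}(r)$.
\item[\rm (ii)] $e=2$, $b=q$ is a prime power, and $\Gamma$ is isomorphic to
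${}^2D_{D+1}(q)$.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{cor:main}
For $D\geq 39$ and all prime powers $q,r$, each of the graphs
${}^2A_{2D}(r)$, ${}^2D_{D+1}(q)$ is the only distance-regular graph with its
intersection numbers.
\end{corollary}

\begin{note}
\rm
Theorem \ref{thm:main} does not cover the parameters $\beta=b$ of $B_D(q)$
and $C_D(q)$; see Note \ref{nt:open}. It also says nothing about small
diameters. We have not tried to optimize the bound on $D$.
\end{note}

The proof goes as follows. Suppose that $\Gamma$ has an induced $K_{2,1,1}$,
so that the common neighbors of some edge do not form a clique.
In Section 3 we use the large diameter to place such an edge in a
configuration around which certain degeneracies do not occur.
In Section 4 we transport the common neighborhood $Y$ of the edge across
quadrangles. This imitates the projection between two disjoint lines of a
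generalized quadrangle, which is familiar from the theory of near polygons
\cite{SY,BW}. In Sections 5, 6 we use the value of $c_3$ to restrict the
nonadjacent pairs in $Y$. In Sections 7--9 we show that these restrictions
force a dense subgraph of $\Gamma$, which violates a positivity condition from
Section 2. In Section 10 we return to tridiagonal pairs.

\section{Two positive semidefinite matrices}

The results in this section are applications of standard tools, namely the
idempotent for the smallest eigenvalue and the Krein condition. We include
the proofs.

\begin{assumption}
\label{as:1}
\rm
From now on $\Gamma$ is distance-regular with classical parameters
$(D,b,0,\beta)$, where $D\geq 3$, $b\geq 2$, $\beta\geq 2$. Observe that
\[
a_1=\beta-1,\qquad c_2=b+1,\qquad a_2=(\beta-1)(b+1),\qquad c_3=b^2+b+1.
\]
In particular $b$ and $\beta$ are integers. For a real number $t$ let $K(t)$
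denote the matrix with rows and columns indexed by the vertices, and with
$(x,y)$-entry $t^{\partial(x,y)}$.
\end{assumption}

\begin{lemma}
\label{lem:eig}
The eigenvalues of $K(t)$ are
\[
f_j(t)=\prod_{h=0}^{j-1}(1-b^ht)\prod_{h=0}^{D-j-1}(1+\beta b^ht)
\qquad\qquad (0\leq j\leq D).
\]
\end{lemma}
\begin{proof}
Fix $j$ and write $f_j(t)=\sum_{i=0}^D v_it^i$. We have
\[
(1-t)(1+\beta t)f_j(bt)=(1-b^jt)(1+\beta b^{D-j}t)f_j(t).
\]
Put $\theta_j=\beta[D-j]-[j]$. Comparing the coefficients of $t^{i+1}$ gives
\[
\theta_jv_i=b_{i-1}v_{i-1}+a_iv_i+c_{i+1}v_{i+1}\qquad\qquad(0\leq i\leq D),
\]
where the terms involving $v_{-1}$, $v_{D+1}$ are zero. Also $v_0=1$.
This is the recurrence satisfied by the distance matrices $A_i$ of $\Gamma$.
So $\theta_j$ is an eigenvalue of $\Gamma$, and $A_i$ acts on its eigenspace
as $v_i$. The $D+1$ scalars $\theta_j$ are distinct, so they are all the
eigenvalues of $\Gamma$. The result follows since $K(t)=\sum_i t^iA_i$.
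\end{proof}

\begin{lemma}
\label{lem:psd}
The matrix $K(-\beta^{-1})$ is positive semidefinite.
If $\beta^2\leq b^{D-1}$, then $\beta^2$ is a power of $b$.
\end{lemma}
\begin{proof}
We have $f_j(-\beta^{-1})=0$ for $j<D$, and $f_D(-\beta^{-1})>0$.
This gives the first assertion. The matrix $K(\beta^{-2})$ is the entrywise
square of $K(-\beta^{-1})$, so it is also positive semidefinite.
Let $h$ denote the least integer such that $b^h\geq\beta^2$. Then $h\leq D-1$.
If $b^h>\beta^2$ then $f_{h+1}(\beta^{-2})<0$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:dense}
Let $C$ denote a nonempty set of at most $N$ vertices, each of which has at
least $d$ neighbors in $C$. Then $(\beta+1)d\leq \beta^2-1+N$.
\end{lemma}
\begin{proof}
Consider the principal submatrix of $K(-\beta^{-1})$ indexed by $C$.
Each row sum is at most $1-d\beta^{-1}+(N-1-d)\beta^{-2}$.
The sum of all the entries is nonnegative by Lemma \ref{lem:psd}.
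\end{proof}

\section{Clean couples}

\begin{definition}
\rm
For an edge $xy$ define $\Lambda(x,y)=\Gamma(x)\cap\Gamma(y)$.
We call this graph the {\it link} of $xy$. It has $\beta-1$ vertices.
We call the edge {\it bad} whenever its link is not a clique. Define
\[
\Lambda[x,y]=\Lambda(x,y)\cup\{y\}.
\]
Thus $\Lambda[x,y]$ consists of the vertices in $\Gamma(x)$ that are equal or
adjacent to $y$.
\end{definition}

Observe that $\Gamma$ has an induced $K_{2,1,1}$ if and only if it has a bad
edge.

\begin{definition}
\rm
By a {\it couple} we mean a set $\{x,u\}$ of two vertices at distance $2$.
For such a couple define $M(x,u)=\Gamma(x)\cap\Gamma(u)$. This set has $b+1$
vertices. The {\it edges of the couple} are the $2(b+1)$ edges that join
$M(x,u)$ to $x$ and $u$. The couple is {\it clean} whenever no two vertices
of $M(x,u)$ are adjacent.
\end{definition}

\begin{definition}
\rm
We define two kinds of {\it move} from one couple to another.
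\begin{itemize}
\item[(i)] A {\it slide} replaces $\{x,u\}$ by a couple $\{x,v\}$ such that
$v$ is adjacent to $u$. Either vertex of the couple may play the role of $u$.
\item[(ii)] A {\it switch} replaces $\{x,u\}$ by a couple contained in
$M(x,u)$.
\end{itemize}
The reverse of a move is a move. A couple is {\it $n$-clean} whenever every
couple that can be reached from it in at most $n$ moves is clean.
\end{definition}

The next result is where we make essential use of the large diameter.

\begin{proposition}
\label{prop:exist}
Write $\beta=b^e$, and assume $\beta>b$ and $D\geq 23+8e$.
If $\Gamma$ has a bad edge, then some $7$-clean couple has a bad edge.
\end{proposition}
\begin{proof}
Let $B>0$ denote the number of bad edges.
Each edge of $\Gamma$ is an edge of $2b_1$ couples, and
$b_1\geq\beta(b+1)b^{D-2}$. So at least $B\beta b^{D-2}$ couples have a bad
edge.

If a couple $\{x,u\}$ is not clean, then $x,u$ are nonadjacent vertices in
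the link of some edge, and that edge is bad. So fewer than $B\beta^2$ couples
are not clean. The number $\Delta$ of moves from a given couple satisfies
\[
1+\Delta\leq 1+2a_2+\binom{b+1}{2}\leq 4b\beta\leq b^{3+e}.
\]
Therefore the number of couples that are not $7$-clean is less than
\[
B\beta^2(1+\Delta)^7\leq B\beta\, b^{21+8e}\leq B\beta b^{D-2}.
\]
The result follows.
\end{proof}

\section{The link of a couple}

The lemmas in this section are symmetric in the two vertices of the couple,
and we will apply them at either vertex.

\begin{lemma}
\label{lem:part}
Let $\{x,u\}$ denote a $1$-clean couple. Then {\rm (i)--(iv)} hold.
\begin{itemize}
\item[\rm (i)] The sets $\Lambda[x,y]$ $(y\in M(x,u))$ are mutually disjoint.
\item[\rm (ii)] Their union is $\{z\in\Gamma(x)\mid\partial(z,u)\leq 2\}$.
\item[\rm (iii)] For $z\in\Gamma(x)$ the set $\Lambda[x,z]$ contains at most
one vertex of $M(x,u)$.
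\item[\rm (iv)] If $\{x,u\}$ is $2$-clean, then no edge joins two different
sets from {\rm (i)}.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Distinct $y,y'\in M(x,u)$ are nonadjacent. The couple $\{y,y'\}$ is
obtained by a switch, so it is clean. Since $x\in M(y,y')$, no neighbor of
$x$ is adjacent to both $y$ and $y'$.

\noindent (ii) The union is contained in the given set, and both have
$\beta(b+1)=c_2+a_2$ vertices.

\noindent (iii) This restates (i), since $y\in\Lambda[x,z]$ if and only if
$z\in\Lambda[x,y]$.

\noindent (iv) Suppose that $z\in\Lambda[x,y]$ is adjacent to
$z'\in\Lambda[x,y']$, where $y\neq y'$. By (i) we have $z\neq y$,
$z'\neq y'$, and $\{z,y'\}$ is a couple. It is obtained from $\{y,y'\}$ by a
slide, so it is clean. But $M(z,y')$ contains the adjacent vertices $x,z'$.
\end{proof}

\begin{lemma}
\label{lem:lift}
Let $\{x,u\}$ denote a $3$-clean couple, and let $y,y'$ denote distinct
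vertices in $M(x,u)$. Then each vertex of $\Lambda(x,y)$ has a unique
neighbor in $\Lambda(u,y')$. The resulting map
$\Lambda(x,y)\to\Lambda(u,y')$ is an isomorphism of graphs.
\end{lemma}
\begin{proof}
Pick $z\in\Lambda(x,y)$. By Lemma \ref{lem:part}(i), the vertex $z$ is at
distance $2$ from each of $u,y'$. The couple $\{u,z\}$ is obtained by a
slide, so it is $2$-clean. Applying Lemma \ref{lem:part}(i),(ii) to this
couple at $u$, we find that $y'\in\Lambda[u,v]$ for a unique $v\in M(u,z)$.
We have $v\neq y'$, since $y'$ is not adjacent to $z$.
So $v$ is the unique neighbor of $z$ in $\Lambda(u,y')$.
By symmetry each vertex of $\Lambda(u,y')$ has a unique neighbor in
$\Lambda(x,y)$. Hence our map is a bijection.

Now let $z'\in\Lambda(x,y)$ be adjacent to $z$, and let $v'$ denote its
image. We have $v'\in\Gamma(u)$ and $\partial(v',z)\leq 2$. So
$v'\in\Lambda[u,w]$ for some $w\in M(u,z)$. The vertex $v'$ is adjacent to
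$y'$, and $y'\in\Lambda[u,v]$. So $w=v$ by Lemma \ref{lem:part}(iv).
Since $v'\neq v$, the vertices $v,v'$ are adjacent.
By symmetry the inverse map also preserves adjacency.
\end{proof}

\begin{definition}
\rm
Let $\{x,u\}$ denote a $3$-clean couple. By Lemma \ref{lem:lift} and since
$|M(x,u)|\geq 3$, all the edges of the couple have isomorphic links.
We call this common graph the {\it link of the couple}.
\end{definition}

\begin{lemma}
\label{lem:same}
Two $3$-clean couples that are related by a move have isomorphic links.
\end{lemma}
\begin{proof}
It suffices to show that the two couples have an edge in common.
For a switch this is clear. For a slide from $\{x,u\}$ to $\{x,v\}$,
by Lemma \ref{lem:part}(ii) we have $v\in\Lambda(u,y)$ for some
$y\in M(x,u)$. Then $xy$ is a common edge.
\end{proof}

\begin{definition}
\label{def:coord}
\rm
Let $\{x,u\}$ denote a $3$-clean couple, and fix an ordering
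$\{y_j\}_{j=0}^b$ of $M(x,u)$. Let $w\in\Lambda(u,y_i)$.
Define $w_i=y_i$. For $j\neq i$ let $w_j$ denote the neighbor of $w$ in
$\Lambda(x,y_j)$. We call $\{w_j\}_{j=0}^b$ the {\it coordinates} of $w$.
\end{definition}

Referring to Definition \ref{def:coord}, the couple $\{x,w\}$ is obtained by
a slide. The coordinates of $w$ are distinct by Lemma \ref{lem:part}(i), so
they form an ordering of $M(x,w)$. For $j\neq i$ the map $w\mapsto w_j$ is an
isomorphism $\Lambda(u,y_i)\to\Lambda(x,y_j)$.

\section{Common neighbors in the link}

\begin{lemma}
\label{lem:mu}
Let $\{x,u\}$ denote a $5$-clean couple. Pick $y\in M(x,u)$ and
$p\in\Gamma(u)$ such that $\partial(y,p)=2$. Then $y,p$ have at most $b-1$
common neighbors in $\Gamma(u)$.
\end{lemma}
\begin{proof}
Suppose not. Since $u\in M(y,p)$ and $|M(y,p)|=b+1$, the set
$W=M(y,p)\setminus\{u\}$ is contained in $\Lambda(u,y)$.
Order $M(x,u)$ such that $y_0=y$.
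The vertex $p$ is outside $\Lambda[u,y_0]$ and has a neighbor in that set.
So $\partial(x,p)=3$ by Lemma \ref{lem:part}(ii),(iv).

Define $P=\Gamma(x)\cap\Gamma_2(p)$. This set contains $y_0$.
For $1\leq j\leq b$ it also contains $b+1$ vertices of $\Lambda[x,y_j]$,
namely $y_j$ and the coordinates $w_j$ $(w\in W)$.
We have found $1+b(b+1)=c_3=|P|$ vertices, so
\begin{equation}
\label{eq:P}
P\subseteq\{y_0\}\cup\Lambda[x,y_1]\cup\cdots\cup\Lambda[x,y_b].
\end{equation}

Pick $w\in W$ and put $z=w_1$. The sequence
\[
\{x,u\},\quad\{z,u\},\quad\{z,p\},\quad\{y_1,p\}
\]
is a sequence of slides, so $\{y_1,p\}$ is $1$-clean.
By Lemma \ref{lem:part}(iii) at most one vertex of $M(y_1,p)$ is adjacent to
$z$. Since $b+1\geq 3$, there exists $v\in M(y_1,p)$ such that $v\neq u$ and
$v$ is not adjacent to $z$. Now
\[
\{z,p\},\quad\{z,v\},\quad\{x,v\}
\]
is a sequence of slides. Thus $\{x,v\}$ is within four moves of $\{x,u\}$, so
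it is $1$-clean. The set $M(x,v)$ has $b+1$ vertices and is contained in $P$.
By Lemma \ref{lem:part}(iii) it has at most one vertex in each
$\Lambda[x,y_j]$. So $y_0\in M(x,v)$ by (\ref{eq:P}).
Therefore $v\in W$, and $v\in\Lambda(u,y_0)$. But $v$ is adjacent to $y_1$,
contradicting Lemma \ref{lem:part}(i).
\end{proof}

\begin{assumption}
\label{as:2}
\rm
From now until the end of Section 8 we fix a $7$-clean couple $\{x,u\}$ and
an ordering $\{y_j\}_{j=0}^b$ of $M(x,u)$. Let $Y$ denote the link of the
couple. By Lemma \ref{lem:same}, every couple within four moves of $\{x,u\}$
is $3$-clean and has link isomorphic to $Y$.
\end{assumption}

\begin{proposition}
\label{prop:mu}
With reference to Assumption \ref{as:2}, two distinct nonadjacent vertices of
$Y$ have at most $b-2$ common neighbors in $Y$.
\end{proposition}
\begin{proof}
Let $z,z'$ denote distinct nonadjacent vertices in $\Lambda(x,y_0)$.
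There exists $w\in\Lambda(u,y_1)$ such that $w_0=z$.
The couple $\{w,x\}$ is $5$-clean, and $z\in M(w,x)$. By Lemma \ref{lem:mu}
the vertices $z,z'$ have at most $b-1$ common neighbors in $\Gamma(x)$.
One of these is $y_0$, which is not in $\Lambda(x,y_0)$.
\end{proof}

\section{An inequality for the link}

For a real number $t$ write $t_+=\max(t,0)$.

\begin{definition}
\rm
Let $z$ denote a vertex in a link. By the {\it type} of $z$ we mean the
isomorphism class of the graph formed by the neighbors of $z$ in that link.
Let $\delta(z)$ denote the number of vertices in the link that are neither
equal nor adjacent to $z$. With reference to Assumption \ref{as:2}, define
\[
\Sigma=\sum_{z\in Y}(\delta(z)-b+2)_+.
\]
\end{definition}

\begin{note}
\label{nt:sym}
\rm
The type of $z$ determines $\delta(z)$. For mutually adjacent vertices
$x,y,z$, the type of $z$ in $\Lambda(x,y)$ equals the type of $y$ in
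$\Lambda(x,z)$. Indeed, both are the isomorphism class of
$\Gamma(x)\cap\Gamma(y)\cap\Gamma(z)$.
\end{note}

Our next goal is to bound $\Sigma$ in terms of $b$ alone.

\begin{definition}
\rm
With reference to Assumption \ref{as:2}, put
$\Omega=\Gamma_2(x)\setminus\{u\}$. For $v\in\Omega$ and $h\in\{1,2,3\}$
define
\[
n_h(v)=|\Gamma(u)\cap\Gamma(v)\cap\Gamma_h(x)|.
\]
Note that $n_1(v)+n_2(v)+n_3(v)=b+1$ if $\partial(u,v)=2$. Define
\[
X=\sum_{v\in\Omega}(n_1(v)-1)_+\,n_2(v).
\]
\end{definition}

\begin{lemma}
\label{lem:upper}
With reference to Assumption \ref{as:2},
\[
\sum_{\substack{v\in\Omega\\ n_1(v)=0}}n_3(v)\;\leq\;
\frac{(b+1)b(b-1)^2}{2}-X.
\]
\end{lemma}
\begin{proof}
Pick $p\in\Gamma(u)\cap\Gamma_3(x)$. The set $\Gamma(p)\cap\Omega$ has
$c_3-1=(b+1)b$ vertices. For $0\leq j\leq b$ exactly $b$ of them are adjacent
to $y_j$, namely those in $M(y_j,p)\setminus\{u\}$. So the sum of $n_1(v)-1$
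over $v\in\Gamma(p)\cap\Omega$ is zero. Summing over $p$ we get
\begin{equation}
\label{eq:c3}
\sum_{\substack{v\in\Omega\\ n_1(v)=0}}n_3(v)
=\sum_{\substack{v\in\Omega\\ n_1(v)\geq 2}}(n_1(v)-1)\,n_3(v).
\end{equation}
For $i\neq j$ the couple $\{y_i,y_j\}$ is clean. So the $b-1$ vertices of
$M(y_i,y_j)\setminus\{x,u\}$ are in $\Omega$ and at distance $2$ from $u$.
It follows that
\begin{equation}
\label{eq:second}
\sum_{v\in\Omega}n_1(v)(n_1(v)-1)=(b+1)b(b-1),
\end{equation}
and that $\partial(u,v)=2$ whenever $n_1(v)\geq 2$. For such $v$, writing
$n_h=n_h(v)$,
\[
(n_1-1)n_3=(n_1-1)(b+1-n_1-n_2)\leq\frac{b-1}{2}\,n_1(n_1-1)-(n_1-1)n_2.
\]
Combine this with (\ref{eq:c3}), (\ref{eq:second}) to get the result.
\end{proof}

To get a lower bound we consider certain walks of length two in
$\Gamma_2(x)$.

\begin{definition}
\label{def:elbow}
\rm
With reference to Assumption \ref{as:2}, let $i,l$ denote distinct indices
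$(0\leq i,l\leq b)$. By an {\it $(i,l)$-elbow} we mean an ordered pair
$(w,v)$ such that $w\in\Lambda(u,y_i)$ and $v\in\Lambda(w,w_l)$.
Let $\{v_j\}_{j=0}^b$ denote the coordinates of $v$ with respect to the
couple $\{x,w\}$ and the ordering $\{w_j\}_{j=0}^b$ of $M(x,w)$.
Let $\rho(w,v)$ denote the number of indices $j$ such that
$v_j\notin\Lambda[x,y_j]$.
\end{definition}

Observe that an elbow determines its indices $i,l$, by Lemma
\ref{lem:part}(i). Also $v_i\in\Lambda(x,y_i)$ and
$v_l=w_l\in\Lambda(x,y_l)$.

\begin{lemma}
\label{lem:elbow}
For an $(i,l)$-elbow $(w,v)$ the following hold.
\begin{itemize}
\item[\rm (i)] $v\in\Omega$ and $\partial(u,v)=2$.
\item[\rm (ii)] $n_1(v)$ is the number of indices $j\notin\{i,l\}$ such that
$v_j=y_j$.
\item[\rm (iii)] $n_3(v)\geq\rho(w,v)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $v\in\Gamma_2(x)$ by construction. Moreover
$u\in\Lambda(w,w_i)$ and $v\in\Lambda(w,w_l)$. Applying Lemma
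\ref{lem:part}(i),(iv) to $\{w,x\}$ at $w$, we see that $u,v$ are distinct
and nonadjacent.

\noindent (ii) The couple $\{x,v\}$ is obtained by two slides, so it is
$2$-clean. We claim that
\begin{equation}
\label{eq:claim}
\partial(y_j,v)\leq 2\quad\Longrightarrow\quad y_j\in\Lambda[x,v_j]
\qquad\qquad(0\leq j\leq b).
\end{equation}
By Lemma \ref{lem:part}(ii) we have $y_j\in\Lambda[x,v_h]$ for some $h$.
The vertex $w_j$ is in $\Lambda[x,v_j]$, and it is equal or adjacent to
$y_j$. So $h=j$ by Lemma \ref{lem:part}(i),(iv), and the claim is proved.
Since $\{x,v\}$ is clean, (\ref{eq:claim}) shows that $y_j\in M(x,v)$ if and
only if $y_j=v_j$. This does not happen for $j\in\{i,l\}$.

\noindent (iii) The sequence $\{u,x\}$, $\{u,w_l\}$, $\{u,v\}$ is a sequence
of slides, so $\{u,v\}$ is $1$-clean. Consider the $n_1(v)+n_2(v)$ vertices of
$M(u,v)$ that are within distance $2$ of $x$. Each of them lies in some
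$\Lambda[u,y_j]$, by Lemma \ref{lem:part}(ii) applied to $\{u,x\}$.
No two of them lie in the same one, by Lemma \ref{lem:part}(iii) applied to
$\{u,v\}$. For each index $j$ that occurs we have $\partial(y_j,v)\leq 2$, so
$v_j\in\Lambda[x,y_j]$ by (\ref{eq:claim}).
Therefore $n_1(v)+n_2(v)\leq b+1-\rho(w,v)$.
\end{proof}

\begin{lemma}
\label{lem:lower}
With reference to Assumption \ref{as:2},
\[
(b+1)(b-1)\,\Sigma\;\leq\sum_{\substack{v\in\Omega\\ n_1(v)=0}}n_3(v).
\]
\end{lemma}
\begin{proof}
Let $S$ denote the sum of $\rho(w,v)$ over all elbows $(w,v)$ such that
$n_1(v)=0$. We estimate $S$ in two ways.

Fix mutually distinct indices $i,l,j$ and a vertex $w\in\Lambda(u,y_i)$.
The map $v\mapsto v_j$ is a bijection $\Lambda(w,w_l)\to\Lambda(x,w_j)$.
By Note \ref{nt:sym}, exactly $\delta(w_j)$ vertices $v\in\Lambda(w,w_l)$
satisfy $v_j\notin\Lambda[x,y_j]$, where $\delta(w_j)$ is computed in
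$\Lambda(x,y_j)$. Suppose that one of these vertices has $n_1(v)\geq 1$.
By Lemma \ref{lem:elbow}(ii) we have $v_h=y_h$ for some $h\notin\{i,l,j\}$.
There are $b-2$ such indices $h$, and each one determines $v$.
So at least $(\delta(w_j)-b+2)_+$ of our vertices have $n_1(v)=0$.
As $w$ ranges over $\Lambda(u,y_i)$, the vertex $w_j$ ranges over
$\Lambda(x,y_j)$. Summing over $w$ and $i,l,j$ we obtain
\[
S\geq(b+1)b(b-1)\,\Sigma.
\]

On the other hand, a given vertex $v$ is the second entry of at most $n_2(v)$
elbows. For each of them $\rho(w,v)\leq n_3(v)$ by Lemma
\ref{lem:elbow}(iii). If there is such an elbow and $n_3(v)\geq 1$, then
$n_2(v)\leq b$ by Lemma \ref{lem:elbow}(i). Therefore $S$ is at most $b$
times the sum in the lemma statement. The result follows.
\end{proof}

\begin{proposition}
\label{prop:sigma}
With reference to Assumption \ref{as:2} the following hold.
\begin{itemize}
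\item[\rm (i)] $\Sigma\leq b(b-1)/2$.
\item[\rm (ii)] If exactly $h$ vertices of $Y$ have a given type, then
\[
\Sigma\leq\frac{b(b-1)}{2}-\frac{b\,h(b-1-h)}{b-1}.
\]
\end{itemize}
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:upper} and \ref{lem:lower},
\begin{equation}
\label{eq:sigma}
\Sigma\leq\frac{b(b-1)}{2}-\frac{X}{b^2-1}.
\end{equation}
(i) This follows since $X\geq 0$.

\noindent (ii) Let $\tau$ denote the given type. Fix distinct indices $i,l$
and one of the $h$ vertices $w\in\Lambda(u,y_i)$ of type $\tau$.
Let $j\notin\{i,l\}$. By Lemma \ref{lem:lift} the vertex $w_j$ has type
$\tau$ in $\Lambda(x,y_j)$. By Note \ref{nt:sym} the vertex $y_j$ has type
$\tau$ in $\Lambda(x,w_j)$. By Lemma \ref{lem:lift} again, the unique
$v\in\Lambda(w,w_l)$ with $v_j=y_j$ has type $\tau$ in $\Lambda(w,w_l)$.
There are $b-1$ indices $j$, and $\Lambda(w,w_l)$ has $h$ vertices of type
$\tau$. So by Lemma \ref{lem:elbow}(ii),
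\[
\sum_{v\in\Lambda(w,w_l)}(n_1(v)-1)_+\;\geq\;b-1-h.
\]
Sum over $w$ and $i,l$. Each $v$ occurs at most $n_2(v)$ times, so
$X\geq(b+1)b\,h(b-1-h)$. Now use (\ref{eq:sigma}).
\end{proof}

\section{The largest clique in the link}

\begin{proposition}
\label{prop:clique}
With reference to Assumption \ref{as:2}, let $c$ denote the largest size of a
clique in $Y$. Assume that $Y$ has only one clique of size $c$. Then
\[
(\beta-c-1)(bc-\beta-1)\leq b.
\]
\end{proposition}
\begin{proof}
For $j\in\{0,1\}$ let $Q_j$ consist of $y_j$ together with the largest clique
in $\Lambda(x,y_j)$. So $Q_j$ is a clique of size $c+1$.
Pick $z\in Q_0$ and $z'\in Q_1$. By Lemma \ref{lem:part}(i),(iv) the set
$\{z,z'\}$ is a couple. It is obtained from $\{x,u\}$ by a switch and at most
two slides, so it is clean. Hence for each of the $b$ vertices
$v\in M(z,z')\setminus\{x\}$, the set $\{x,v\}$ is a couple within four moves
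of $\{x,u\}$. Let $C$ denote the set of all vertices $v$ obtained in this
way, as $z,z'$ vary. Then $|C|\leq b(c+1)^2$.

Let $v\in C$, and let $z,z'$ be as above. The couple $\{x,v\}$ is $3$-clean,
and its link is isomorphic to $Y$. So $Q_0\setminus\{z\}$ is the largest
clique in $\Lambda(x,z)$, and $Q_1\setminus\{z'\}$ is the largest clique in
$\Lambda(x,z')$. Pick $y\in M(x,v)$, and pick $v'$ in the largest clique of
$\Lambda(v,y)$. We show that $v'$ has a neighbor in $Q_0$.
If $y=z$ then $z$ is such a neighbor. If $y\neq z$, the isomorphism
$\Lambda(v,y)\to\Lambda(x,z)$ from Lemma \ref{lem:lift} sends the largest
clique to the largest clique. So it sends $v'$ to a neighbor in $Q_0$.
Similarly $v'$ has a neighbor in $Q_1$. Also $v'\neq x$, so $v'\in C$.

The links $\Lambda(v,y)$ $(y\in M(x,v))$ are mutually disjoint by Lemma
\ref{lem:part}(i). Therefore $v$ has at least $(b+1)c$ neighbors in $C$.
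By Lemma \ref{lem:dense},
\[
(\beta+1)(b+1)c\leq\beta^2-1+b(c+1)^2.
\]
This is equivalent to the stated inequality.
\end{proof}

\section{The complement of the link}

\begin{assumption}
\label{as:3}
\rm
In addition to Assumption \ref{as:2}, assume that $\beta>b\geq 3$, that
$\beta^2$ is a power of $b$, and that $Y$ is not a clique.
Let $H$ denote the complement of $Y$. For $z\in Y$ let $H(z)$ denote the set
of neighbors of $z$ in $H$, so that $|H(z)|=\delta(z)$.
By a {\it cover} we mean a subset of $Y$ that meets every edge of $H$.
\end{assumption}

By Proposition \ref{prop:mu}, every edge $zz'$ of $H$ satisfies
\begin{equation}
\label{eq:edge}
\delta(z)+\delta(z')\;\geq\;|H(z)\cup H(z')|\;\geq\;\beta-b+1.
\end{equation}
We are going to find a cover $L$ such that
\begin{equation}
\label{eq:cover}
2|L|<\beta-b+1.
\end{equation}
Since $\beta^2$ is a power of $b$ and $\beta>b\geq 3$, either $\beta\geq 4b$
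or $(b,\beta)$ is one of $(3,9)$, $(9,27)$, $(4,8)$. We treat these cases in
three lemmas.

\begin{lemma}
\label{lem:c1}
With reference to Assumption \ref{as:3}, suppose $\beta\geq 4b$ or
$(b,\beta)=(3,9)$. Then some cover satisfies {\rm (\ref{eq:cover})}.
\end{lemma}
\begin{proof}
Let $L$ consist of the vertices $z$ such that
$\delta(z)\geq(\beta-b+1)/2$. This is a cover by (\ref{eq:edge}).
Each vertex of $L$ contributes at least $(\beta-3b+5)/2$ to $\Sigma$.
By Proposition \ref{prop:sigma}(i),
\[
|L|\leq\frac{b(b-1)}{\beta-3b+5}.
\]
If $\beta\geq 4b$ then $|L|<b$. If $(b,\beta)=(3,9)$ then $|L|\leq 1$.
In either case (\ref{eq:cover}) holds.
\end{proof}

\begin{lemma}
\label{lem:c2}
With reference to Assumption \ref{as:3}, suppose $(b,\beta)=(9,27)$.
Then some cover satisfies {\rm (\ref{eq:cover})}.
\end{lemma}
\begin{proof}
Here $\Sigma=\sum_z(\delta(z)-7)_+\leq 36$, and the right-hand side of
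(\ref{eq:edge}) is $19$. Let $L$ consist of the vertices $z$ such that
$\delta(z)\geq 11$. Then $|L|\leq 9$, so (\ref{eq:cover}) holds.
Suppose that an edge $zz'$ of $H$ misses $L$. By (\ref{eq:edge}) the set
$H(z)\cup H(z')$ has at least $19$ vertices, and each of them has
$\delta\geq 9$. So $\Sigma\geq 38$, a contradiction. Hence $L$ is a cover.
\end{proof}

\begin{lemma}
\label{lem:c3}
With reference to Assumption \ref{as:3}, suppose $(b,\beta)=(4,8)$.
Then some cover satisfies {\rm (\ref{eq:cover})}.
\end{lemma}
\begin{proof}
Here $Y$ has $7$ vertices, $\Sigma=\sum_z(\delta(z)-2)_+\leq 6$, and the
right-hand side of (\ref{eq:edge}) is $5$. Let $L$ consist of the vertices $z$
such that $\delta(z)\geq 3$. This is a cover, and we show that $|L|\leq 2$.

First assume $\Sigma\leq 3$, and suppose $|L|\geq 3$. Then $L$ consists of
three vertices with $\delta=3$. By (\ref{eq:edge}) no vertex has $\delta=1$,
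so the remaining vertices have $\delta\in\{0,2\}$. Thus the degrees of $H$
have odd sum, a contradiction.

It remains to rule out $\Sigma\geq 4$, so assume this holds.
By Proposition \ref{prop:sigma}(ii), each type that occurs in $Y$ occurs at
least three times. If $\delta$ is constant on $Y$, then its value is even and
at least $3$, so $\Sigma\geq 14$, a contradiction.
Therefore $Y=F\cup G$, where $F$ consists of three vertices of one type and
$G$ consists of four vertices of another type. Let $f$ (resp. $g$) denote the
value of $\delta$ on $F$ (resp. $G$). The integer $f$ is even, since the
degrees of $H$ have even sum. As $4\leq\Sigma\leq 6$, one of the following
three cases occurs.

\medskip
\noindent {\it Case $f=4$, $g\leq 2$.}
By (\ref{eq:edge}) there is no edge of $H$ inside $G$. So there are $6-2g$
edges of $H$ inside $F$. This forces $g=2$, and $F$ is a path $z_1z_2z_3$ in
$H$. The two neighbors of $z_2$ in $Y$ lie in $G$, so they are adjacent in
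$Y$. The two neighbors of $z_1$ in $Y$ are $z_3$ and some $z\in G$.
We have $H(z)=\{z_2,z_3\}$, so these two neighbors are not adjacent in $Y$.
Thus $z_1,z_2$ have different types, a contradiction.

\medskip
\noindent {\it Case $f=0$, $g=3$.}
Any two vertices $z,z'$ of $G$ are adjacent in $H$, and
$H(z)\cup H(z')=G$. This contradicts (\ref{eq:edge}).

\medskip
\noindent {\it Case $f=2$, $g=3$.}
By (\ref{eq:edge}) there is no edge of $H$ inside $F$, and no triangle of $H$
meets $F$. The graph $H$ has $9$ edges, of which $3$ are inside $G$.
For $z\in G$ put $k(z)=|H(z)\cap G|$, and let $t(z)$ denote the number of
triangles of $H$ that contain $z$. The number of edges of $H$ that meet
$H(z)$ is
\[
3k(z)+2(3-k(z))-t(z)=6+k(z)-t(z).
\]
The other edges of $H$ are those inside the neighborhood of $z$ in $Y$, and
their number is determined by the type of $z$. So $k-t$ is constant on $G$.
If $H$ has no triangle, then $k$ is constant on $G$ and has sum $6$, which is
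impossible. If $H$ has a triangle, then $k-t$ equals $1$ on this triangle and
$0$ at the fourth vertex of $G$. In either case we have a contradiction.
\end{proof}

\begin{lemma}
\label{lem:unique}
With reference to Assumption \ref{as:3}, the graph $Y$ has a unique largest
clique. Its size $c$ satisfies $(\beta+b-2)/2\leq c\leq\beta-2$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:c1}--\ref{lem:c3} there exists a cover $L$ that satisfies
(\ref{eq:cover}). The set $Y\setminus L$ is a clique in $Y$; extend it to a
maximal clique $Q$. Let $Q'$ denote a clique in $Y$ that contains a vertex
$z\notin Q$. Since $Q$ is maximal, $z$ is nonadjacent to some $z'\in Q$.
Every neighbor of $z$ in $Q$ is a common neighbor of $z,z'$.
So $|Q\cap Q'|\leq b-2$ by Proposition \ref{prop:mu}. By (\ref{eq:cover}),
\[
|Q'|\leq b-2+|L|<\beta-1-|L|\leq|Q|.
\]
Thus $Q$ is the unique largest clique. By (\ref{eq:cover}) we have
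$2|Q|>\beta+b-3$. Finally $|Q|\leq\beta-2$, since $Y$ is not a clique.
\end{proof}

\section{The proof of the main theorem}

\noindent {\it Proof of Theorem \ref{thm:main}:}
Since $2e\leq D-1$, Lemma \ref{lem:psd} shows that $\beta^2$ is a power of
$b$. Suppose that $\Gamma$ has a bad edge. By Proposition \ref{prop:exist}
there exists a $7$-clean couple whose link $Y$ is not a clique.

First assume $b=2$. Then $\Sigma$ is twice the number of nonadjacent pairs in
$Y$, so $\Sigma\geq 2$. This contradicts Proposition \ref{prop:sigma}(i).

Next assume $b\geq 3$, so that Assumption \ref{as:3} holds.
Let $c$ be as in Lemma \ref{lem:unique}. Then $\beta-c-1\geq 1$ and
\[
bc-\beta-1\;\geq\;\frac{(b-2)(\beta+b)}{2}-1\;>\;b.
\]
The last inequality is clear for $b\geq 4$, and for $b=3$ it holds because
$\beta\geq 9$. This contradicts Proposition \ref{prop:clique}.

We have shown that $\Gamma$ has no induced $K_{2,1,1}$.
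By Theorem \ref{thm:cam}, $\Gamma$ is a dual polar graph.
By the table in Section 1, the dual polar graphs with $\beta>b$ are
${}^2A_{2D}(r)$ and ${}^2D_{D+1}(q)$. \hfill$\Box$

\medskip
\noindent Corollary \ref{cor:main} follows from Theorem \ref{thm:main}, since
$e\leq 2$ for the graphs in question and the intersection numbers determine
$b,\beta$.

\section{The tridiagonal pairs attached to $\Gamma$}

In this section we state what Theorem \ref{thm:main} means for the
tridiagonal pairs that motivated it. The graph $\Gamma$ has a $Q$-polynomial
structure whose dual eigenvalues $\theta^*_i$ are an affine function of
$b^{-i}$ \cite[Section 8.4]{BCN}. Fix a vertex $x$. Let $A$ denote the
adjacency matrix of $\Gamma$, and let $A^*$ denote the diagonal matrix with
$(y,y)$-entry $\theta^*_{\partial(x,y)}$. The {\it subconstituent algebra}
$T$ is the $\mathbb C$-algebra generated by $A,A^*$. On each irreducible
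$T$-module, $A,A^*$ act as a tridiagonal pair \cite[Example 1.4]{ITT}.

\begin{corollary}
Assume that $\Gamma$ satisfies the hypotheses of Theorem \ref{thm:main}, and
let $W$ denote an irreducible $T$-module. Then $A,A^*$ act on $W$ as a
Leonard pair. If this pair has diameter $d\geq 3$, then there exists
$t\in\mathbb C$ such that the roots of its normalized Drinfel'd polynomial are
$t,tb,\ldots,tb^{d-1}$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}, $\Gamma$ is a dual polar graph. For a dual polar
graph every irreducible $T$-module is thin and affords a Leonard pair
\cite[Example 6.1]{sub3}, \cite{Wor}. By the form of the $\theta^*_i$, for
$d\geq 3$ this pair has type I in the sense of \cite{drin}, with base
$b+b^{-1}$, and case (ii) of \cite[Proposition 9.9]{drin} applies.
That result gives the roots.
\end{proof}

\begin{note}
\label{nt:open}
\rm
We comment on the other values of $\beta\geq 2$. If $\beta<b$, then Lemma
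\ref{lem:psd} gives $b=\beta^2$. These are the parameters of
${}^2A_{2D-1}(r)$, treated in \cite{IS,kite}. If $\beta=b$, then
$\delta(z)\leq b-2$ for all $z\in Y$. So $\Sigma=0$, and Proposition
\ref{prop:sigma} gives no information about the nonadjacent pairs in $Y$.
Our method therefore does not decide whether a graph with the intersection
numbers of $B_D(q)$ and $C_D(q)$ must be a dual polar graph.
\end{note}

\end{document}
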